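\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The integral Witt extension theorem over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathsf a}
\newcommand{\Bb}{\mathsf b}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\maketitle

\begin{quote}
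{\bf\footnotesize In [H1] and [H2] Hsia determined when two vectors of a
modular lattice over a dyadic local field are integrally equivalent. We remove
the restrictions on both the lattice and the number of vectors. For arbitrary
lattices over any finite extension of $\mathbb Q_2$ we give explicit necessary
and sufficient conditions for an isometry between two subspaces to extend to an
isometry of the lattices. We also show that the question is decided on planes,
though not on lines, and we classify lattice cosets.}
\end{quote}

\section{Introduction}

Let $L,K$ be lattices on isometric regular quadratic spaces over a local field
$F$, and let $\sigma:U\to U'$ be an isometry of a subspace of $FL$ onto a
subspace of $FK$. The subspaces may be degenerate. We say that $\sigma$
\emph{extends} if it is the restriction of an isometry $\tau:FL\to FK$ with
$\tau L=K$. The integral Witt problem asks when this happens. It includes the
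same question for sublattices, and for $\dim U=1$ it asks for the orbits of
$O(L)$ on vectors.

Over non-dyadic fields the problem was solved by James and Rosenzweig [JR] for
vectors and by Band [Ba] for subspaces. Vectors over 2-adic fields were treated
by James [J1] and Trojan [T], and [J1] also covers a class of improper lattices
over every local field. Hsia [H1], [H2] settled the case of vectors in modular
lattices over any dyadic field. For sublattices of higher rank there are
extension theorems in unimodular lattices; see [J2] over $\ZZ$, and [Kn], [Fi]
for even forms over local rings. The case $U=0$ is the classification problem,
solved in [OM, 93:28] and, in terms of bases of norm generators, in
[B, Theorem 3.1]. To our knowledge no criterion was known for arbitrary
lattices over an arbitrary dyadic field, even for a single vector.
Theorem \ref{main} gives one for all $L$, $K$ and $U$.

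The proof uses Gauss sums. These were applied to the classification of lattices
by O'Meara [OM1] and to that of linking pairings by Kawauchi and Kojima [KK].
The idea of recovering a form from the Gauss sums of all its tensor products by
Fourier inversion appears, for linking pairings, in Deloup and Gille [DG], and
Deloup has also studied pairings with distinguished elements in this way. Here
we use sums with a linear term taken from $U$. The main work is to turn the
resulting infinite family of identities into finitely many congruences.

From now on $F$ is a finite extension of $\mathbb Q_2$, with valuation ring
$\oo$, maximal ideal $\p=\pi\oo$ and $e=\ord 2$. Unexplained notation is that
of [OM]. In particular $Q(x)=B(x,x)$, and $L^\#$ is the dual of $L$. We write
$V\sim W$ for Witt equivalence and $-V$ for $V$ with the opposite form. If
$\dim V=2m$ then $\disc V=(-1)^m\det V$. A space of even dimension and square
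discriminant is either hyperbolic or Witt equivalent to the unique anisotropic
quaternary space [OM, \S63]. A nonsingular symmetric matrix also stands for
the lattice or the space that it defines. It is \emph{unimodular} if it lies in
$GL_m(\oo)$. Every lattice is an orthogonal sum of modular lattices of rank at
most $2$ [OM, \S91C].

As in [B], we put $d(a)=\ord a^{-1}\mathfrak d(a)$, where $\mathfrak d$ is the
quadratic defect. The values of $d$ are $0,1,3,\ldots,2e-1,2e,\infty$, and
$d(a)=0$ iff $\ord a$ is odd. For $j\geq1$ we have $d(a)\geq j$ iff
$a\in(1+\p^j)\dot F^2$, and the Hilbert symbol satisfies
\begin{equation}\label{hilb}
(a,b)_\p=1\text{ for all }b\in1+\p^j\quad\Longleftrightarrow\quad d(a)+j>2e.
\end{equation}
(See [B, \S1], where this is deduced from [H3, Lemma 3].)

We fix an additive character $\psi$ of $F$ such that $2\oo$ is the largest
fractional ideal in its kernel. If $X$ is an open subgroup of $F$, we put
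$X^\circ=\{a\in F\mid\psi(aX)=1\}$. Then $X^{\circ\circ}=X$ and
$(\p^j)^\circ=\p^{e-j}$. On a regular quadratic space $W$ we take the Haar
measure with $\vol(M)\vol(M^\#)=1$ for all lattices $M$ on $W$. We need the
following results of Weil [W, nos.\ 25--28]. The integral
$\int_M\psi(Q(t))\,dt$ has the same value $\gamma(W)$ for all sufficiently
large lattices $M$. The map $\gamma$ is a character of the Witt group, and it
is $-1$ on the anisotropic quaternary space. It follows that
\begin{equation}\label{weil}
\gamma(Z\otimes Y)=(\disc Z,\disc Y)_\p\quad\text{if $\dim Z$ and $\dim Y$ are
even.}
\end{equation}
Indeed, both sides are multiplicative in $Z$ and in $Y$, and the product of
binary spaces of discriminants $a,b$ is similar to $[1,-a,-b,ab]$.

\section{The invariants of a subspace}

Let $L$ be a lattice and let $U\subseteq FL$ be a subspace of dimension $r$,
with dual space $U^*$. We fix a Jordan splitting $L=\perp_{k\in\ZZ}L_k$, where
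$L_k$ is $\p^k$-modular or zero.

By a \emph{norm group} we mean an additive group $\g$ with
$2\oo\subseteq\g\subseteq\oo$ which is stable under multiplication by the set
$\oo^2$ of squares. The next lemma is essentially in [OM, \S93A].

\begin{lemma}\label{norm}
Let $\g$ be a norm group, let $\A\in\g$ be an element of least order $\nu$, and
let $\p^\mu$ be the largest ideal in $\g$. Then $\nu\leq\mu\leq e$,
$\nu\equiv\mu\pmod2$ and $\g=\A\oo^2+\p^\mu$.
\end{lemma}
\begin{proof}
The inequalities are clear. The residue field is perfect, so if $\ord t-\ord g$
is even and nonnegative then $t\in g\oo^2+t\p$. Hence an element of
$\g\setminus\p^\mu$ of order $\not\equiv\mu\pmod2$ would give
$\p^{\mu-1}\subseteq\g$, and there is no such element. So $\nu\equiv\mu$, and
every element of $\g$ can be brought into $\p^\mu$ by repeatedly subtracting
elements of $\A\oo^2$. Finally, $\A\oo^2+\p^\mu$ is a group because
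$2\in\p^\mu$.
\end{proof}

We put $\alpha(\g)=\nu+\min\{\mu+1,e\}$. In O'Meara's terms this is the order
of the product of the norm and the weight. Note that $1\leq\alpha(\g)\leq2e$
and that $\alpha(\g)$ is even iff $\mu=e$.

\begin{definition}
For $k\in\ZZ$ let $B_k=\pi^{-k}B$, $Q_k=\pi^{-k}Q$ and
\begin{align*}
L^{(k)}&=\{z\in L\mid B_k(z,L)\subseteq\oo\},\\
U_k&=\{x\in U\mid B_k(x,L^{(k)})\subseteq\oo\},\\
\g_k&=Q_k(L^{(k)}\cap U^\perp)+2\oo,\\
\Gamma_k&=\{(Q_k(z)+2t,\ B_k(z,\cdot)|_U)\mid z\in L^{(k)},\ t\in\oo\}
\subseteq F\times U^*.
\end{align*}
We denote by $V_k$ the space $\perp_{j\leq k}FL_j$ with the form $B_k$, and by
$\pr_k$ the orthogonal projection onto it. For $x,y\in U$ we put
$P_k(x,y)=B_k(\pr_kx,\pr_ky)$.
\end{definition}

On $L^{(k)}$ the form $Q_k$ is integral and additive modulo $2\oo$, so $\g_k$
is a norm group. We put $\alpha_k=\alpha(\g_k)$ and choose $\A_k\in\g_k$ of
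least order. Only $V_k$, $\pr_k$ and $P_k$ depend on the Jordan splitting.

The lattice $U_k$ is a direct summand of the $B_k$-dual of $L^{(k)}$. So, given
a basis $x_1,\ldots,x_r$ of $U_k$, there are $z_1,\ldots,z_r\in L^{(k)}$ with
$B_k(z_i,x_j)=\delta_{ij}$. They are unique modulo $L^{(k)}\cap U^\perp$, so
the classes $Q_k(z_i)+\g_k$ depend only on the basis.

\begin{definition}
Any elements $c_i\in Q_k(z_i)+\g_k$ are called \emph{coefficients} of the basis
$x_1,\ldots,x_r$. The basis and its coefficients are \emph{reduced} if
$c_2,\ldots,c_r\in\p$ and, when $\g_k$ contains a unit, also $c_1\in\p$.
\end{definition}

\begin{lemma}\label{gam}
(i) We have
$$\Gamma_k=\Big\{(b,\ell)\ \Big|\ \ell(U_k)\subseteq\oo,\
b\equiv\sum c_i\ell(x_i)^2\!\!\pmod{\g_k}\Big\}.$$
This is a compact open subgroup of $F\times U^*$, stable under
$(b,\ell)\mapsto(\lambda^2b,\lambda\ell)$ for $\lambda\in\oo$.

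(ii) A reduced choice exists.
\end{lemma}
\begin{proof}
(i) We have $L^{(k)}=(L^{(k)}\cap U^\perp)\oplus\bigoplus\oo z_i$, where the
coordinate of $z$ at $z_i$ is $B_k(z,x_i)$. Now use the additivity of $Q_k$
modulo $2\oo$.

(ii) If $\g_k$ contains a unit then it maps onto $\oo/\p$, so all $c_i$ can be
taken in $\p$. Otherwise suppose that some coefficient, say $c_1$, is a unit.
For $i\geq2$ choose $\lambda_i\in\oo$ with $c_i+\lambda_i^2c_1\in\p$. Replace
$x_1$ by $x_1-\sum_{i\geq2}\lambda_ix_i$ and, for $i\geq2$, replace $z_i$ by
$z_i+\lambda_iz_1$.
\end{proof}

\begin{definition}
A pair $(a,w)\in\oo\times U$ is \emph{$k$-admissible} if
$$\psi(aQ_k(z)-2B_k(z,w))=1\quad\text{for all }z\in L^{(k)}.$$
If $S=(s_{ij})$ is a unimodular symmetric matrix of size $m$ and
$w=(w_1,\ldots,w_m)\in U^m$, then $(S,w)$ is \emph{$k$-admissible} if every
$(s_{ii},w_i)$ is.
\end{definition}

\begin{lemma}\label{adm}
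(i) $\Gamma_k$ and the set of $k$-admissible pairs are the annihilators of each
other for the duality $\psi(ab-2\ell(w))$ between $F\times U^*$ and
$F\times U$.

(ii) $(a,\sum t_ix_i)$ is $k$-admissible iff $a\in\g_k^\circ$ and
$\psi(ac_i\lambda^2)=\psi(2t_i\lambda)$ for all $i$ and all $\lambda\in\oo$.

(iii) For every $a\in\g_k^\circ$ there is a $k$-admissible pair $(a,w)$.
\end{lemma}
\begin{proof}
Since $(2\oo)^\circ=\oo$, the admissible pairs form the annihilator of
$\Gamma_k$. As $\Gamma_k$ is closed, we get (i). Then (ii) follows from
Lemma \ref{gam}(i). For (iii), the map $\lambda\mapsto\psi(ac_i\lambda^2)$ is a
character of $\oo$, so it has the form $\psi(2t_i\lambda)$ for some $t_i\in F$.
\end{proof}

\begin{definition}
For a symmetric matrix $S$ of size $m$ over $F$ and $w\in U^m$ let
$$G_L(S,w)=\int_{L^m}\psi\Big(\sum_{i,j}s_{ij}B(t_i,t_j)
-2\sum_iB(t_i,w_i)\Big)\,dt,$$
where $L^m$ has measure $1$. If $S$ is unimodular we put
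$G_{L,k}(S,w)=G_L(\pi^{-k}S,\pi^{-k}w)$ and, for a symmetric bilinear form $P$
on $U$,
$$P[S,w]=\sum_{i,j}(S^{-1})_{ij}P(w_i,w_j).$$
\end{definition}

The following evaluation is a variant of the formulas of van der Blij [vB] and
Weil [W].

\begin{lemma}\label{gauss}
Let $S$ be unimodular of size $m$ and let $w\in U^m$.

(i) If $(S,w)$ is not $k$-admissible then $G_{L,k}(S,w)=0$.

(ii) If $(S,w)$ is $k$-admissible and $\mathfrak sL\subseteq\p^k$ then
$G_{L,k}(S,w)=1$.

(iii) If $(S,w)$ is $k$-admissible then
$$G_{L,k}(S,w)=[L:L^{(k)}]^{-m/2}\,\gamma(V_k\otimes S)\,\psi(-P_k[S,w]).$$

(iv) If $L$ is unimodular and $(S,w)$ is $0$-admissible then
$\gamma(FL\otimes S)=\psi(B[S,w])$.
\end{lemma}
\begin{proof}
After scaling we may take $k=0$. Let $f_1,\ldots,f_m$ be the basis of the
lattice $S$, let $f_1^*,\ldots,f_m^*$ be the dual basis, and put
$y=\sum w_i\otimes f_i^*$. Then $G_{L,0}(S,w)$ is the mean of
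$\chi(t)=\psi(Q(t)-2B(t,y))$ over $L\otimes S$. For $t\in L\otimes S$ and
$z\in L^{(0)}\otimes S$ we have $B(t,z)\in\oo$, so $\chi(t+z)=\chi(t)\chi(z)$.
Thus $\chi$ is a character on $L^{(0)}\otimes S$, and the mean vanishes unless
this character is trivial. Testing on the vectors $z\otimes f_i$, we see that
it is trivial iff $(S,w)$ is admissible. This proves (i). It also proves (ii),
since there $L^{(0)}=L$.

For (iii) write $L=J\perp J'$ with $J=\perp_{j\leq0}L_j$. Then
$J^\#\subseteq J$ and $L^{(0)}=J^\#\perp J'$. Let $M=J\otimes S$ and let $y_0$
be the projection of $y$ on $FM$, so that $Q(y_0)=P_0[S,w]$. For $v\in FM$ let
$I(v)$ be the mean of $\psi(Q(t)-2B(t,v))$ over $M$. Since $\chi$ is invariant
under $J'\otimes S$, we have $G_{L,0}(S,w)=I(y_0)$. As above, $I(v)=0$ unless
the integrand is $1$ on $M^\#=J^\#\otimes S$. This holds for $v=y_0$, so it
holds precisely when $B(M^\#,v-y_0)\subseteq\oo$, i.e.\ when $v\in y_0+M$. Now
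$$\int_{M-v}\psi(Q(t))\,dt=\vol(M)\psi(Q(v))I(v).$$
Summing over the cosets of $M$ in a large lattice gives
$\gamma(FM)=\vol(M)\psi(Q(y_0))I(y_0)$. Since
$\vol(M)^2=[M:M^\#]=[L:L^{(0)}]^m$, we get (iii). Finally, (iv) follows by
comparing (ii) and (iii).
\end{proof}

The last lemma of this section will be used to eliminate $\psi$ and $S$.

\begin{lemma}\label{elim}
Let $\g$ be a norm group, let $\A\in\g$ have least order, and let
$\alpha=\alpha(\g)$. Let $Z$ be a regular space of even dimension and
discriminant $\delta$. The following are equivalent.

(a) $\gamma(Z\otimes S)=1$ for all unimodular $S$ with diagonal entries in
$\g^\circ$.

(b) $d(\delta)\geq\alpha$ and, if $\alpha$ is even, $Z\sim[\A,-\A\delta]$.
\end{lemma}
\begin{proof}
Let $\nu,\mu$ be as in Lemma \ref{norm}. The group $\g^\circ$ is a norm group.
By duality, the smallest ideal containing it is $\p^{e-\mu}$ and the largest
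ideal contained in it is $\p^{e-\nu}$. Hence $\g^\circ=\Bb\oo^2+\p^{e-\nu}$,
with $\ord\Bb=e-\mu$. The condition on $S$ says that all values of the lattice
$S$ lie in $\g^\circ$. It passes to orthogonal summands, so in (a) it is enough
to consider binary and unary $S$.

Put $j=2e-\mu-\nu$, so that $\p^j=\Bb\p^{e-\nu}\supseteq2\Bb\oo$. A binary $S$
has diagonal entries $\Bb\lambda_i^2+t_i$, with $\lambda_i\in\oo$ and
$t_i\in\p^{e-\nu}$. Therefore
$$\disc S\equiv s_{12}^2-\Bb^2\lambda_1^2\lambda_2^2
\equiv(s_{12}-\Bb\lambda_1\lambda_2)^2\pmod{\p^j}.$$
Conversely, every unit in $1+\p^j$ is the discriminant of $\mat{\Bb}{1}{1}{t}$
for some $t\in\p^{e-\nu}$. So, modulo squares, the discriminants that occur are
the units in $1+\p^j$. If $\mu<e$ then $j=2e+1-\alpha$. If $\mu=e$ then
$j=2e-\alpha$ is even and less than $2e$, so for a unit $d\geq j$ is equivalent
to $d\geq j+1$. In both cases the square classes that occur are those of
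$1+\p^{2e+1-\alpha}$. By (\ref{weil}) and (\ref{hilb}), condition (a) holds for
all binary $S$ iff $d(\delta)\geq\alpha$.

A unary $S=(s)$ exists iff $\g^\circ$ contains a unit, i.e.\ iff $\mu=e$, i.e.\
iff $\alpha$ is even. Suppose that this is so and that
$d(\delta)\geq\alpha=\nu+e$. Modulo squares we have $\delta=1-\A t$, with
$t\in2\oo$. The lattice $J=\mat{\A}{1}{1}{t}$ is unimodular, $Q(J)\subseteq\g$
and $FJ\cong[\A,-\A\delta]$. The pair $(s,0)$ is $0$-admissible for $J$, so
$\gamma(FJ\otimes S)=1$ by Lemma \ref{gauss}(iv). Thus
$\gamma(Z\otimes S)=\gamma(Y\otimes S)$, where $Y=Z\perp-FJ$. As $Y$ has even
dimension and square discriminant, this number is $1$ iff $Y$ is hyperbolic.
\end{proof}

\section{Main theorem}

In this section $L,K$ are lattices with $FL\cong FK$, and $\sigma:U\to U'$ is
an isometry between subspaces of $FL$ and $FK$. We fix Jordan splittings of $L$
and $K$, and integers $k_0\leq k_1$ such that $L_k=K_k=0$ unless
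$k_0\leq k\leq k_1$. The objects of Section 2 attached to $K$ and $U'$ are
marked with a prime.

For each $k$ we make a reduced choice of a basis $x_1,\ldots,x_r$ of $U_k$ and
of coefficients $c_1,\ldots,c_r$. If $\sigma U_k=U'_k$, we denote by
$c'_1,\ldots,c'_r$ coefficients of the basis $\sigma x_1,\ldots,\sigma x_r$. We
define a symmetric form on $U$ by
$$D_k(x,y)=P_k(x,y)-P'_k(\sigma x,\sigma y),$$
and we also write $D_k$ for its matrix in the basis $x_1,\ldots,x_r$. Finally,
we put
\begin{gather*}
C_k=\diag(c_1,\ldots,c_r),\qquad
E_k=\begin{pmatrix}D_k&I\\ I&C_k\end{pmatrix},\\
\eps_k=\det(I-C_kD_k)=(-1)^r\det E_k,\qquad
\delta_k=\eps_k\det V_k\det V'_k.
\end{gather*}
(An empty determinant is $1$.) The theorem holds for every choice of these
data.

\begin{theorem}\label{main}
The isometry $\sigma$ extends to an isometry of $L$ onto $K$ iff conditions (i)
and (ii) below hold for $k_0\leq k\leq k_1$ and conditions (iii)--(v) hold for
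$k_0<k<k_1$.

(i) $\dim L_k=\dim K_k$.

(ii) $\sigma U_k=U'_k$, $\g_k=\g'_k$ and $c_i\equiv c'_i\pmod{\g_k}$ for
$1\leq i\leq r$.

(iii) The entries of $D_k$ are in $\oo$, the diagonal entries of
$D_k-D_kC_kD_k$ are in $\g_k$, and $\eps_k$ is a unit.

(iv) $d(\delta_k)\geq\alpha_k$.

(v) $V_k\sim V'_k\perp E_k\perp[\A_k,-\A_k\delta_k]$ if $\alpha_k$ is even.
\end{theorem}

For $U=0$ this is another form of the known classification theorem. Conditions
(iv) and (v) then play the part of conditions (iii) and (iv) of
[B, Theorem 3.1], although our $\alpha_k$ are indexed by scales and are not the
invariants $\alpha_i$ of that paper. Over $\ZZ_2$, a classification with one
condition at each scale is given in [CS, Chapter 15].

\medskip
\noindent\emph{Proof.} We identify $U'$ with $U$ by means of $\sigma$. By
Lemma \ref{gam}(i), condition (ii) at $k$ is equivalent to
$\Gamma_k=\Gamma'_k$, so it is necessary. Condition (i) is necessary by
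[OM, 91:9]. We therefore assume (i) and (ii), and we proceed in two steps.

1. We show that $\sigma$ extends iff for $k_0<k<k_1$ we have
\begin{equation}\tag{$*_k$}
\gamma((V_k\perp-V'_k)\otimes S)=\psi(D_k[S,w])\quad
\text{for all $k$-admissible }(S,w).
\end{equation}
This is done in Lemmas \ref{fourier} and \ref{range}.

2. We show that $(*_k)$ is equivalent to (iii)--(v) at $k$. This is done in
Lemmas \ref{third} and \ref{last}.

\begin{lemma}\label{fourier}
Assume only condition \ref{main}(i). Then $\sigma$ extends iff
$$G_{L,k}(S,w)=G_{K,k}(S,\sigma w)$$
for all $k\in\ZZ$, all unimodular $S$ and all $w$. It is enough to take $S$ of
size at most $2$.
\end{lemma}
\begin{proof}
Necessity is clear. Suppose that the equalities hold in sizes $1$ and $2$. A
change of variables shows that $G_L(T^tST,T^tw)=G_L(S,w)$ for
$T\in GL_m(\oo)$. If $S$ is block diagonal then $G_L(S,w)$ is the product of
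the sums belonging to the blocks. Every nonsingular symmetric matrix is
congruent over $\oo$ to a block diagonal matrix with blocks $\pi^{-k}S_0$,
where $S_0$ is unimodular of size at most $2$. Hence
$G_L(S,w)=G_K(S,\sigma w)$ for all nonsingular $S$ and, by continuity, for all
symmetric $S$.

Let $n=\dim L$ and consider the continuous map
$$\Phi_L:L^n\to\mathrm{Sym}_n(F)\times(U^*)^n,\qquad
(t_i)\mapsto\big((B(t_i,t_j)),\,(B(t_i,\cdot)|_U)\big).$$
Define $\Phi_K$ in the same way, with the linear forms $B(t_i,\sigma(\cdot))$.
Every character of the target has the form
$(X,\ell)\mapsto\psi(\mathrm{tr}(SX)-2\sum\ell_i(w_i))$. So the images under
$\Phi_L$ and $\Phi_K$ of the Haar measures of $L^n$ and $K^n$ have the same
Fourier transform, and therefore they are equal. Their supports are the compact
sets $\Phi_L(L^n)$ and $\Phi_K(K^n)$, so these sets coincide.

Take a basis $t_1,\ldots,t_n$ of $L$ and choose $(t'_i)\in K^n$ with
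$\Phi_K((t'_i))=\Phi_L((t_i))$. Then $\tau t_i=t'_i$ defines an isometry of
$FL$ onto $FK$ with $\tau L\subseteq K$. By (i) the lattices have the same
volume, so $\tau L=K$. For $x\in U$ and all $i$ we have
$B(\tau t_i,\sigma x)=B(t_i,x)=B(\tau t_i,\tau x)$. Hence $\tau x=\sigma x$.
\end{proof}

\begin{lemma}\label{range}
Assume \ref{main}(i) and (ii). Then $\sigma$ extends iff $(*_k)$ holds for
$k_0<k<k_1$.
\end{lemma}
\begin{proof}
For $j\geq0$ we have $L^{(k_0-j)}=L$ and $L^{(k_1+j)}=\pi^jL^{(k_1)}$. It
follows that
\begin{align*}
\Gamma_{k_0-j}&=\{(\pi^jb+2t,\pi^j\ell)\mid(b,\ell)\in\Gamma_{k_0},\
t\in\oo\},\\
\Gamma_{k_1+j}&=\{(\pi^jb+2t,\ell)\mid(b,\ell)\in\Gamma_{k_1},\ t\in\oo\},
\end{align*}
and similarly for $K$. Thus $\Gamma_k=\Gamma'_k$ for all $k\in\ZZ$, and $L$ and
$K$ have the same $k$-admissible pairs. By (i), $[L:L^{(k)}]=[K:K^{(k)}]$. So,
by Lemma \ref{gauss}(i) and (iii), the equalities of Lemma \ref{fourier} at $k$
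are equivalent to $(*_k)$. If $k\leq k_0$ they hold by Lemma \ref{gauss}(ii).
If $k\geq k_1$ then $V_k\cong V'_k$, because $FL\cong FK$, and $D_k=0$, because
$\sigma$ is an isometry. So they hold in this case too.
\end{proof}

In the next two lemmas $k$ is fixed and we drop it from the notation. We write
$D_{ij}=D(x_i,x_j)$ and $W=V\perp-V'$. By (i), $\dim W$ is even and
$\disc W=\det V\det V'$ has even order.

\begin{lemma}\label{third}
Assume \ref{main}(i) and (ii). Then $(*_k)$ implies \ref{main}(iii) at $k$.
\end{lemma}
\begin{proof}
Let $(a,w)$ be any admissible pair. The pair $(0,x_j)$ is admissible too. The
matrix $S=\mat{a}{1}{1}{0}$ is hyperbolic over $F$ and
$S^{-1}=\mat{0}{1}{1}{-a}$. So $(*_k)$, applied to $S$ and $(w,x_j)$, gives
$$\psi(aD_{jj}-2D(x_j,w))=1.$$
By Lemma \ref{adm}(i) we get $(D_{jj},D(x_j,\cdot))\in\Gamma$. By
Lemma \ref{gam}(i) this means that $D_{ij}\in\oo$ for all $i$ and
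$D_{jj}\equiv\sum_ic_iD_{ij}^2\pmod\g$. These are the first two claims of
(iii).

Since $c_2,\ldots,c_r\in\p$, we have $\eps\equiv1-c_1D_{11}\pmod\p$. Suppose
that $\eps\in\p$. Then $c_1$ and $D_{11}$ are units. As our choice is reduced,
$\g\subseteq\p$, so $a=2\pi^{-1}$ lies in $\g^\circ$. The character
$\lambda\mapsto\psi(ac_i\lambda^2)$ of $\oo$ is trivial for $i\geq2$. For $i=1$
it is trivial on $\p$ but not on $\oo$, because $ac_1\lambda^2$ runs over all
classes of $2\p^{-1}/2\oo$. By Lemma \ref{adm}(ii) there is an admissible pair
$(a,tx_1)$ with $\ord t=-1$.

For $b\in2\p$ the pair $(b,0)$ is admissible. Apply $(*_k)$ to
$S=\mat{a}{1}{1}{b}$ and $(tx_1,0)$. We have $\disc S=1-ab\in1+4\oo$ and
$d(\disc W)\geq1$, so the left side is $1$ by (\ref{weil}) and (\ref{hilb}).
The right side is
$$\psi\big(bt^2D_{11}/(ab-1)\big)=\psi(-bt^2D_{11}).$$
As $b$ varies, $bt^2D_{11}$ runs over $2\p^{-1}$, on which $\psi$ is not
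trivial. This contradiction shows that $\eps$ is a unit.
\end{proof}

\begin{lemma}\label{last}
Assume \ref{main}(i) and (ii), and (iii) at $k$. Then $(*_k)$ is equivalent to
\ref{main}(iv) and (v) at $k$.
\end{lemma}
\begin{proof}
By (iii), $E$ is a unimodular lattice. Denote its basis by
$x_1,\ldots,x_r,y_1,\ldots,y_r$. In this way $U$ becomes a subspace of $FE$, on
which the form of $E$ is $D$. Let $\Gamma^E$ be the group $\Gamma_0$ of the
lattice $E$ and this subspace.

The basis vectors $x_j$ and $y_j$ give the elements $(D_{jj},D(x_j,\cdot))$ and
$(c_j,x_j^*)$ of $\Gamma^E$, where $x_1^*,\ldots,x_r^*$ is the dual basis of
$U^*$. These lie in $\Gamma$, by (iii) and Lemma \ref{gam}(i). Together with
$2\oo\times0$ they generate $\Gamma^E$ under addition and the maps
$(b,\ell)\mapsto(\lambda^2b,\lambda\ell)$. Hence $\Gamma^E\subseteq\Gamma$.

Thus every $(S,w)$ which is $k$-admissible for $L$ is $0$-admissible for $E$.
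By Lemma \ref{gauss}(iv) it satisfies $\psi(D[S,w])=\gamma(FE\otimes S)$. So
the identity in $(*_k)$ becomes
$$\gamma(Z\otimes S)=1,\quad\text{where }Z=V\perp-V'\perp-FE,$$
and $w$ no longer appears. By Lemma \ref{adm}(ii) and (iii), the matrices $S$
that occur are exactly the unimodular ones with diagonal entries in $\g^\circ$.
Since $\disc Z=\delta$, the conclusion follows from Lemma \ref{elim}.
\end{proof}

This completes the proof of Theorem \ref{main}. When $k_1\leq k_0+1$ the last
three conditions are vacuous, which gives the following.

\begin{corollary}\label{modular}
If $L$ and $K$ are modular of the same scale or, more generally, if
$k_1\leq k_0+1$, then $\sigma$ extends iff \ref{main}(i) and (ii) hold.
\end{corollary}

\section{The 2-adic case}

Suppose now that $e=1$. We take $K=L$, with the same Jordan splitting, so that
$V_k=V'_k$ and $\delta_k=\eps_k$ modulo squares. The norm groups and the
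coefficients can then be replaced by characteristic vectors, as in the
unimodular case over $\ZZ$ [J2].

Call $w\in FL$ \emph{$k$-characteristic} if
$Q_k(z)\equiv B_k(z,w)^2\pmod{2\oo}$ for all $z\in L^{(k)}$. By
Lemma \ref{norm}, $\g_k$ is $\oo$ or $2\oo$. In the first case $U$ contains no
$k$-characteristic vector. In the second case, by Lemma \ref{gam}(i), the
$k$-characteristic vectors in $U$ are the $\sum t_ix_i$ with
$t_i^2\equiv c_i\pmod{2\oo}$, and such vectors exist. So \ref{main}(ii) says
that $\sigma U_k=U'_k$ and that $\sigma$ matches the $k$-characteristic vectors
of $U$ and $U'$. For the other conditions there are three cases.

If $\g_k=\oo$ we take $C_k=0$. Then $\eps_k=1$ and $\alpha_k=1$, so (iii)--(v)
say that $D_k$ is integral.

If $0$ is $k$-characteristic we again take $C_k=0$. Then $\eps_k=1$ and $E_k$
is hyperbolic over $F$, so (iii)--(v) say that $D_k$ is integral with diagonal
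in $2\oo$.

In the remaining case $U$ contains a $k$-characteristic vector $w$, and $w$ is
primitive in $U_k$. We take $x_1=w$ and $C_k=\diag(1,0,\ldots,0)$. Then
$\eps_k=1-D_k(w,w)$, $\alpha_k=2$, and we may take $\A_k=2$. Condition (iii)
says that $D_k$ is integral, that $D_k(x,x)\equiv D_k(x,w)^2\pmod{2\oo}$ on
$U_k$, and that $\eps_k$ is a unit. The last $r-1$ basis vectors of $E_k$ span
a totally isotropic subspace, and so
$E_k\sim\mat{D_k(w,w)}{1}{1}{1}\cong[1,-\eps_k]$. Hence (iv) and (v) say that
$d(\eps_k)\geq2$ and $(-2,\eps_k)_\p=1$. A nonsquare with $d=2e$ generates the
unramified quadratic extension, from which $-2$ is not a norm. So (iv) and (v)
hold iff $\eps_k$ is a square. We have proved:

\begin{theorem}\label{two}
Let $e=1$. An isometry $\sigma:U\to U'$ between subspaces of $FL$ extends to an
element of $O(L)$ iff the following conditions hold.

(i) For $k_0\leq k\leq k_1$ we have $\sigma U_k=U'_k$, and $\sigma$ maps the
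set of $k$-characteristic vectors in $U$ onto the corresponding set in $U'$.

(ii) For $k_0<k<k_1$ we have $D_k(U_k,U_k)\subseteq\oo$.

(iii) Suppose that $k_0<k<k_1$ and that $U$ contains a $k$-characteristic
vector. Choose one such vector $w$, taking $w=0$ if possible. Then
$D_k(x,x)\equiv D_k(x,w)^2\pmod{2\oo}$ for all $x\in U_k$, and $1-D_k(w,w)$ is
the square of a unit.
\end{theorem}

For example, over $\ZZ_2$ let $L=L_0\perp\ZZ_2u\perp L_2$, where
$L_0=\mat{0}{1}{1}{0}$, $Q(u)=2$ and $L_2=\mat{0}{4}{4}{0}$. Take $x\in L_0$
and $y\in L_2$ with $Q(x)=2$ and $Q(y)=-8$, and let $v=u+2x+y$. For
$u\mapsto v$ all the conditions hold except the very last one, since $u$ is
$1$-characteristic and $1-D_1(u,u)=5$. So $u$ and $v$ are not equivalent, and
condition \ref{main}(v) cannot be omitted.

\section{Remarks}

\noindent{\bf 1. The case of one vector}

Let $0\neq u\in FL$ and $U=Fu$. Define $h_k=h_k(u)$ by
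$B_k(L^{(k)},u)=\p^{h_k}$, and put
$$N_k(u)=\{Q_k(z)\mid z\in L^{(k)},\ B_k(z,u)=\pi^{h_k}\}+2\oo.$$
Then $\pi^{-h_k}u$ is a basis of $U_k$, and $N_k(u)$ is the coset of $\g_k$
formed by its coefficients. A reduced coefficient is an element of $N_k(u)$,
taken in $\p$ if possible. By adding $2$ if necessary we may assume that it is
not zero. With such a coefficient $c$ we have $E_k\cong[c,-c\eps_k]$ whenever
$\eps_k\neq0$, and Theorem \ref{main} becomes:

\begin{corollary}\label{vectors}
Two nonzero vectors $u,v\in FL$ lie in the same orbit of $O(L)$ iff $Q(u)=Q(v)$
and the following conditions hold.

(i) $h_k(u)=h_k(v)$ and $N_k(u)=N_k(v)$ for $k_0\leq k\leq k_1$.

(ii) For $k_0<k<k_1$ choose $0\neq c\in N_k(u)$, in $\p$ if possible, and put
$$D=\pi^{-k-2h_k}\big(Q(\pr_ku)-Q(\pr_kv)\big),\qquad\eps=1-cD.$$
Then $\eps$ is a unit, $\eps D\in\g_k$, $d(\eps)\geq\alpha_k$ and, if
$\alpha_k$ is even, $(-\A_kc,\eps)_\p=1$.
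\end{corollary}

If $L$ is modular then only (i) remains, at a single index. It compares, modulo
$2\oo$, the numbers represented by the characteristic sets of [H1] and [H2].

\bigskip
\noindent{\bf 2. Planes and lines}

\begin{corollary}\label{planes}
If $\dim U\geq2$ then $\sigma$ extends iff its restriction to every
two-dimensional subspace of $U$ extends.
\end{corollary}
\begin{proof}
If the restrictions extend then $L\cong K$, so \ref{main}(i) holds. Each
equality of size at most $2$ in Lemma \ref{fourier} involves only the vectors
of one plane, so it holds too.
\end{proof}

There is no dyadic field over which lines are enough. Let $L_0$ have a basis
$f_1,g_1,f_2,g_2$ with Gram matrix $\mat{0}{1}{1}{0}\perp\mat{0}{1}{1}{0}$. Let
$\bar L_0=\{\bar x\mid x\in L_0\}$ be a copy of $L_0$ with the opposite form.
Put
$$L=K=L_0\perp L_1\perp L_2,\quad\text{where }
L_1=\mat{\pi}{\pi}{\pi}{\pi^2}\text{ and }L_2=\pi\bar L_0.$$
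The vectors $\hat x=x+\bar x$ span a totally isotropic space. So
$\sigma\hat f_1=\hat f_1$ and $\sigma\hat g_1=\hat f_2$ define an isometry on
$U=F\hat f_1+F\hat g_1$. We have $\hat f_1,\hat g_1\in U_1$ and
$D_1(\hat f_1,\hat g_1)=\pi^{-1}$. Hence $\sigma$ does not extend.

A line in $U$ is spanned by some $\hat x$, where $x=\lambda f_1+\lambda'g_1$ is
primitive in $L_0$. Then $\sigma\hat x=\hat y$, where
$y=\lambda f_1+\lambda'f_2$ is primitive too. For both $\hat x$ and $\hat y$ we
find $(h_0,h_1,h_2)=(0,0,-1)$. Since $Q_k((L_0\perp L_2)^{(k)})\subseteq2\oo$,
both have the coefficient $0$ and the norm group $Q_k(L_1^{(k)})+2\oo$. So
\ref{main}(ii) holds for the line. The group $\g_1$ contains $1$ and $\pi$, so
$\g_1=\oo$ and $\alpha_1=1$. With $C_1=0$ we have $\eps_1=1$, and
$D_1=2\lambda\lambda'\pi^{-1}\in\oo$. Thus the restriction of $\sigma$ to every
line extends.

\bigskip
\noindent{\bf 3. Cosets and quadratic polynomials}

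A quadratic polynomial on $L$ with nondegenerate quadratic part can be written
uniquely as $Q(x+u)+c$, with $u\in FL$ and $c\in F$. Two such polynomials are
equivalent under an invertible integral affine substitution iff they have the
same $c$ and their cosets $u+L$ are isometric. The next result reduces the
classification of cosets to Theorem \ref{main} with $r=1$.

Let $L,K$ be as in Section 3 and suppose that \ref{main}(i) holds. Let
$u\in FL$ and $v\in FK$. Choose $j\geq0$ with $\pi^ju\in L$ and put
$h=2e+1+2j+k_1-2k_0$. Let $H=\oo f+\oo g$, where $Q(f)=Q(g)=0$ and
$B(f,g)=\pi^{-h}$. For $x$ in $FL$ or $FK$ let
$\tilde x=x+f-\frac12\pi^hQ(x)g$. This is the only vector of $x+f+Fg$ on which
$Q$ vanishes.

\begin{proposition}\label{cosets}
There is an isometry $\tau:FL\to FK$ with $\tau(u+L)=v+K$ iff
$\tilde u\mapsto\tilde v$ extends to an isometry of $H\perp L$ onto $H\perp K$.
\end{proposition}
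\begin{proof}
Given $\tau$, we have $\tau L=K$ and $y=v-\tau u\in K$. Extend $\tau$ by the
identity on $H$ and follow it by the Eichler transformation
$$g\mapsto g,\qquad f\mapsto\tilde y,\qquad
x\mapsto x-\pi^hB(x,y)g\quad(x\in FK).$$
This lies in $O(H\perp K)$ because $h+k_0\geq e$. The composite sends
$\tilde u$ to an isotropic vector of $v+f+Fg$, that is, to $\tilde v$.

Conversely, let $\rho$ be an isometry of $H\perp L$ onto $H\perp K$ with
$\rho\tilde u=\tilde v$. Let $\phi:FL\to FK$ be $\rho$ followed by the
projection on $FK$. Then $\phi L\subseteq K$, and $v-\phi u\in K$ because
$\tilde u-u\in H$. For $x\in L$ we have $B(\rho x,H)\subseteq\p^{k_0}$, so the
component of $\rho x$ in $H$ lies in $\p^{h+k_0}H$. Therefore
$$B(\phi x,\phi y)-B(x,y)\in\p^{h+2k_0}\quad\text{for }x,y\in L.$$
Write $B(\phi x,\phi y)=B((1+T)x,y)$, with $T$ self-adjoint. Since
$\p^{k_1}L^\#\subseteq L$, we get $TL\subseteq4\p^{j+1}L$. The power series
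$(1+4X)^{-1/2}$ has coefficients in $\ZZ$. So it defines a self-adjoint
operator $R=(1+T)^{-1/2}$ with $(R-1)L\subseteq\p^{j+1}L$. Then $\tau=\phi R$
is an isometry and $\tau L\subseteq K$. The volumes are equal, so $\tau L=K$.
Finally $Ru-u\in L$, so $\tau u\equiv\phi u\equiv v\pmod K$.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[B] C. N. Beli, A new approach to classification of integral quadratic forms
over dyadic local fields, Trans. Amer. Math. Soc. 362 (2010), 1599--1617;
arXiv:0903.3726.

[Ba] M. Band, On the integral extensions of isometries of quadratic forms over
local fields, Canad. J. Math. 22 (1970), 297--307.

[vB] F. van der Blij, An invariant of quadratic forms mod 8, Indag. Math. 21
(1959), 291--293.

[CS] J. H. Conway and N. J. A. Sloane, Sphere Packings, Lattices and Groups,
3rd ed., Springer, New York (1999).

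[DG] F. Deloup and C. Gille, Abelian quantum invariants indeed classify linking
pairings, J. Knot Theory Ramifications 10 (2001), 295--302.

[Fi] U. A. First, Witt's extension theorem for quadratic spaces over
semiperfect rings, J. Pure Appl. Algebra 219 (2015); arXiv:1408.0522.

[H1] J. S. Hsia, Integral equivalence of vectors over local modular lattices,
Pacific J. Math. 23 (1967), 527--542.

[H2] J. S. Hsia, Integral equivalence of vectors over local modular lattices
II, Pacific J. Math. 31 (1969), 47--59.

[H3] J. S. Hsia, Spinor norms of local integral rotations I, Pacific J. Math.
57 (1975), 199--206.

[J1] D. G. James, Integral invariants for vectors over local fields, Pacific J.
Math. 15 (1965), 905--916.

[J2] D. G. James, On Witt's theorem for unimodular quadratic forms, Pacific J.
Math. 26 (1968), 303--316.

[JR] D. G. James and S. M. Rosenzweig, Associated vectors in lattices over
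valuation rings, Amer. J. Math. 90 (1968), 295--307.

[KK] A. Kawauchi and S. Kojima, Algebraic classification of linking pairings on
3-manifolds, Math. Ann. 253 (1980), 29--42.

[Kn] M. Knebusch, Isometrien \"uber semilokalen Ringen, Math. Z. 108 (1969),
255--268.

[OM] O. T. O'Meara, Introduction to Quadratic Forms, Springer, Berlin (1963).

[OM1] O. T. O'Meara, Local characterization of integral quadratic forms by
Gauss sums, Amer. J. Math. 79 (1957), 687--709.

[T] A. Trojan, The integral extension of isometries of quadratic forms over
local fields, Canad. J. Math. 18 (1966), 920--942.

[W] A. Weil, Sur certains groupes d'op\'erateurs unitaires, Acta Math. 111
(1964), 143--211.

\endgroup
\end{document}
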